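# The W-algebra of $D(2,1;\alpha)$ at every non-critical level, and simplicity of the Shatashvili–Vafa $G_2$ algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the W-algebra $SW(\frac32,\frac32,2)$ of $D(2,1;\alpha)$, its simple quotient, and the joint kernel of its screening operators with three diagonal $\widehat{\mathfrak{sl}}_2$ cosets, for every $\alpha$ and every non-critical level. We deduce all ideals of the W-algebra, the characters of the three algebras, and the exact set of parameters at which the W-algebra equals the screening kernel. In particular, the Shatashvili–Vafa $G_2$ algebra is simple, and we compute its character. At the $G_2$ point the screening kernel is strictly larger than the W-algebra.

## 1. Introduction

Let $\alpha\neq0,-1$, and let $k\ne0$; the level $k=0$ is critical. Let $W$ be the quantum Hamiltonian reduction of $D(2,1;\alpha)$ at level $k$ studied by Heluani and Rodríguez Díaz [HR]. Their main theorem has three parts.

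1. $W$ is the algebra $SW(\frac32,\frac32,2)$, realized inside the algebra $B$ of three free bosons and three free fermions.
2. At $(\alpha,k)=(1,-\frac23)$, the Shatashvili–Vafa algebra [SV] is $\mathrm{SV}=W/(N)$. Here $N$ is the null vector of weight $\frac72$ found in [FO], which generates a nonzero proper ideal.
3. For generic parameters, $W$ equals the joint kernel $K\subset B$ of three screening operators.

### Previous results

Genra [Ge] proved the screening description of general W-superalgebras at generic level. Nakatsuka [Na] proved that their free field (Miura) maps are injective at all levels.

Feigin and Semikhatov [FS] related a reduction of $D(2,1;\alpha)$ to the coset $\widehat{\mathfrak{sl}}_2\oplus\widehat{\mathfrak{sl}}_2/\widehat{\mathfrak{sl}}_2$ at generic parameters. Noyvert [No] proposed the coset used below and checked by computer that it contains fields obeying the $SW(\frac32,\frac32,2)$ relations. For recent coset theorems in type A, and references to conjectures in other types, see [CKLSS].

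Gorelik and Kac [GK] gave simplicity criteria for affine and minimal W-algebras. For a one-parameter deformation of $\mathrm{SV}$ at generic parameter, Fiset and Gaberdiel [FG, §2.2] checked up to weight $\frac{11}2$ that $N$ generates all null vectors. The problem of finding characters of $\mathrm{SV}$ is raised in [BNS] and [HR].

To my knowledge, the following were not previously established: the coset isomorphism at all levels, the ideals of $W$, the simplicity and character of $\mathrm{SV}$, and the structure of $K$ at non-generic levels.

### New results

Put
$$(t_1,t_2,t_3)=\tfrac1k(-1-\alpha,\ \alpha,\ 1).$$
These are arbitrary nonzero numbers with sum $0$. By §2, $W$ and $K$ are unchanged by cyclic permutations of the $t_i$. We therefore **assume throughout, without loss of generality, that $t_3\notin\mathbb Q_{>0}$.**

For $t\in\mathbb Q_{>0}$, let $p(t)$ be the numerator of $t$ in lowest terms. For other $t$, put $p(t)=0$. Call $t$ *admissible* if $p(t)\geq2$, and write $p_i=p(t_i)$.

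Let $\mathfrak g=\mathfrak{sl}_2$. We use the following notation.

- $V(t)$ and $L(t)$ are the universal and simple affine vertex algebras of $\mathfrak g$ at level $t-2$.
- $U(t)\supset V(t)$ is the $\mathfrak g$-integrable part of the Wakimoto algebra (§4).
- $F$ is the algebra of three free fermions in the adjoint representation.
- $\operatorname{Inv}X$ is the space of vectors in $X$ killed by all non-negative modes of the diagonal currents.

Characters are $\operatorname{tr}q^{L_0}$. Define
$$P=\prod_{n\ge1}\frac{1+q^{n-1/2}}{1-q^n},\qquad R_n=\frac1{1+q^{n+1/2}}-\frac1{1+q^{n-1/2}}=R_{-n},$$
$$\chi_{m,n}=q^{\frac{m(m+1)}{t_1}+\frac{n(n+1)}{t_2}}\,P^3\,(R_{m-n}-R_{m+n+1}).$$

**Theorem A.** For all $\alpha\ne0,-1$ and $k\neq0$ there are isomorphisms of graded vertex superalgebras
$$W\cong\operatorname{Inv}\big(V(t_1)\otimes V(t_2)\otimes F\big),\qquad K\cong\operatorname{Inv}\big(U(t_1)\otimes U(t_2)\otimes F\big).$$

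**Theorem B.** The lattice of ideals of $W$ is isomorphic to that of $V(t_1)\otimes V(t_2)$. Thus $W$ has $0$, $1$ or $4$ nonzero proper ideals according as $0$, $1$ or $2$ of the $t_i$ are admissible. Its simple quotient is $\operatorname{Inv}(L(t_1)\otimes L(t_2)\otimes F)$, with character
$$\sum_{m\in\Lambda_1,\ n\in\Lambda_2}\chi_{m,n},$$
where $\Lambda_i=p_i\mathbb Z$ if $t_i$ is admissible and $\Lambda_i=\{0\}$ otherwise.

**Theorem C.** We have $\operatorname{ch}W=\chi_{0,0}$ and
$$\operatorname{ch}K=\sum_{m\in p_1\mathbb Z_{\ge0},\ n\in p_2\mathbb Z_{\ge0}}\chi_{m,n}.$$
Hence $W=K$ if and only if none of $\frac1k,\ \frac\alpha k,\ -\frac{1+\alpha}k$ is a positive rational number.

The $G_2$ point is $(t_1,t_2,t_3)=(3,-\frac32,-\frac32)$.

**Corollary D.** At the $G_2$ point, $(N)$ is the only nonzero proper ideal of $W$. Hence $\mathrm{SV}$ is simple, and
$$\operatorname{ch}\mathrm{SV}=\prod_{n\ge1}\frac{1+q^{n-1/2}}{(1-q^n)^2}\ \sum_{a\in\mathbb Z}\Big(q^{3a^2/2}-q^{(3a^2+2a+1)/2}\Big).$$
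This series begins $1+2q^{3/2}+3q^2+3q^{5/2}+4q^3+8q^{7/2}+12q^4$. At this point $K\ne W$, and $K/W$ begins in weight $\frac{13}2$.

Characters of non-vacuum modules are not treated here.

The idea of comparing a coset with a W-algebra through Wakimoto modules comes from [ACL]. The description of $\widehat{\mathfrak{sl}}_2$ by two fermionic screenings appears in [FS]. Section 4 is a non-critical analogue of the computation on $\mathbb P^1$ in [MSV].

**Conventions.** Juxtaposition denotes the $(-1)$-product, nested from the right. For Heisenberg fields we write $[a_\lambda a']=(a,a')\lambda$, and for free fermions $[\theta_\lambda\theta']=(\theta,\theta')$. The vertex operator of momentum $a$ is $\Gamma_a$, and $\int$ denotes the residue. $\operatorname{Com}(a,X)$ is the commutant of a field $a$ in $X$.

## 2. The free field realization

Indices are taken modulo 3. By [KW] and [HR, §3], $W$ is strongly generated by odd fields of weights $\frac32,\frac32,\frac52$ and three even fields of weight 2. There is a graded homomorphism $\mu:W\to B$, where $B$ is generated by the bosons $h_i$ and fermions $\Phi^i$ of [HR]. By [KW, Theorem 2.1], its image contains
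$$\sum_i a_i\Big(h_i\Phi^i+k\,\partial\Phi^i+\tfrac{k^2}3\,t_i(t_{i+2}-t_{i+1})\,\Phi^1\Phi^2\Phi^3\Big)\quad\text{whenever }\sum_i t_ia_i=0.\tag{1}$$
(The cubic term of $J^{\{f_2\}}$ is printed with the opposite sign in [HR]. Their final formulas for $G$ and $H$ use the sign in (1).)

Choose $\nu$ with $\nu^2=k^3t_1t_2t_3$, and put $\xi_i=-h_i/k$ and $\theta_i=\nu\Phi^i/(kt_i)$. The pairings of [HR] become
$$(\xi_i,\xi_i)=0,\quad(\xi_{i+1},\xi_{i+2})=t_i,\quad(\theta_i,\theta_i)=\tfrac12,\quad(\theta_{i+1},\theta_{i+2})=-\tfrac12.\tag{2}$$
Write $E_i=\xi_i\theta_i-\partial\theta_i$ and $\Theta=\theta_1\theta_2\theta_3$. Then (1) equals
$$-\frac{k^2}\nu\sum_it_ia_i\Big(E_i+\tfrac13(t_{i+1}-t_{i+2})\Theta\Big).$$
So $\mu(W)$ contains
$$G_i=E_{i+2}-E_{i+1}+t_i\Theta,\qquad G_1+G_2+G_3=0.\tag{3}$$
Up to nonzero scalars, the screening operators of [HR] are
$$Q_i=\int(\theta_{i+1}+\theta_{i+2})\Gamma_{\xi_i},\qquad\text{and}\qquad K=\bigcap_i\ker Q_i.\tag{4}$$

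The injectivity in the next lemma is a case of [Na]. We give a direct proof, which also yields generation in weight $\frac32$ at every level.

**Lemma 1.** The map $\mu$ is injective, its image is generated by $G_1,G_2$, and $\operatorname{ch}W=\chi_{0,0}$.

*Proof.* Strong generation gives the coefficientwise bound
$$\operatorname{ch}W\le\frac{P^3(1-q)^3}{(1+q^{1/2})^3(1+q^{3/2})}=P^3(R_0-R_1)=\chi_{0,0}.$$
Put $T_i=G_{i\,(0)}G_i$. It suffices to show that the ordered monomials in the six fields $G_1,G_2,G_{2\,(0)}T_1,T_1,T_2,T_3$ and their derivatives are linearly independent in $B$.

Filter $B$ decreasingly by the number of derivatives (Li's filtration [Li]). The associated graded algebra is the free differential superalgebra on the $\xi_i,\theta_i$. Its degree zero part is $\mathbb C[\xi]\otimes\Lambda[\theta]$. There the $0$-th product induces the Poisson bracket with $\xi_i$ central and $\{\theta_i,\theta_j\}=(\theta_i,\theta_j)$.

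Put $v_i=\xi_{i+2}\theta_{i+2}-\xi_{i+1}\theta_{i+1}$. The degree zero symbols are
$$\bar G_i=v_i+t_i\Theta,\qquad \bar T_i=\tfrac12(\xi_{i+1}+\xi_{i+2})^2+2t_i\{v_i,\Theta\}.$$
The part of $\{\bar G_2,\bar T_1\}$ linear in $\theta$ is $2t_1\{v_2,\{v_1,\Theta\}\}$. This is a nonzero multiple of the cross product $v_1\times v_2$.

At the point $\xi=(1,1,1)$, $\theta=0$, we have $(v_i,v_i)=2$ and $(v_1,v_2)=-1$. Hence $v_1,v_2,v_1\times v_2$ are independent there. So are the differentials of the three functions $(\xi_{i+1}+\xi_{i+2})^2$. The Jacobian of the six symbols is therefore invertible at this point.

The Jacobian of their derivatives up to any given order is block triangular, with this matrix on the diagonal. By the formal inverse function theorem, all these derivatives are algebraically independent. ∎

We identify $W$ with $\mu(W)$. Formulas (2)–(4) show the cyclic symmetry used in §1.

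## 3. Diagonal invariants

Let $e,h,f$ be the standard basis of $\mathfrak g$, with $(e,f)=1$ and $(h,h)=2$. In characters of $\hat{\mathfrak g}$-modules, $z$ records the eigenvalue of $h_0/2$. A graded module is *ordinary* if its graded pieces are finite-dimensional.

Let $\Delta(t,j)$ be the Weyl module of level $t-2$ and spin $j$. Its lowest conformal weight is $j(j+1)/t$. Let $L(t,j)$ be its simple quotient. We use the following standard facts. They follow from [KT], since all Kazhdan–Lusztig polynomials of a dihedral group are $1$; see also [GK].

- $V(t)$ is simple unless $t$ is admissible.
- Suppose $p=p(t)\ge1$, and let $0=j_0<j_1<\cdots$ list the integers $j\geq0$ with $j\equiv0$ or $-1\pmod p$. The ordinary composition factors of the Verma module of highest weight $0$ are the $L(t,j_r)$, each occurring once.
- If $p=1$, then $\Delta(t,j_r)$ is simple. If $p\ge2$, its composition factors are $L(t,j_r)$ and $L(t,j_{r+1})$.

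In particular, for admissible $t$ the only nonzero proper ideal of $V(t)$ is $I(t)\cong L(t,p-1)$, and
$$\operatorname{ch}L(t)=\sum_{r\ge0}(-1)^r\operatorname{ch}\Delta(t,j_r).\tag{5}$$

Fix $s\notin\mathbb Q_{\le0}$. Let $\mathcal O_s$ be the category of $\frac12\mathbb Z_{\geq0}$-graded $\hat{\mathfrak g}$-modules of level $s-2$ with the following property: on each graded piece, $h_0$ is diagonalizable with even eigenvalues that are bounded above and of finite multiplicity. The grading need not be the Sugawara grading.

The Sugawara operator
$$D=\tfrac1{2s}\big(\tfrac12h_0^2+h_0+2f_0e_0\big)+\tfrac1s\sum_{n>0}\big(e_{-n}f_n+f_{-n}e_n+\tfrac12h_{-n}h_n\big)\tag{6}$$
acts locally finitely on $X\in\mathcal O_s$, and $[D,a_n]=-na_n$ for $a\in\mathfrak g$. Let $X^\circ$ be its generalized kernel. Let $\mathrm{pr}:X\to X^\circ$ be the projection along the other generalized eigenspaces.

**Lemma 2.** Let $X\in\mathcal O_s$.

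(a) For $a\in\mathfrak g$ and $n>0$, we have $a_nX^\circ=0$ and $\mathrm{pr}(a_{-n}X)=0$.

(b) If $X$ is ordinary, then $X^\circ=\operatorname{Inv}X$ and $\ker\mathrm{pr}=\sum_{a\in\mathfrak g,\,n\ge0}a_{-n}X$. In particular, $\operatorname{Inv}$ is exact on ordinary modules.

(c) If $X=\Delta(t,j)\otimes M$ with $M$ ordinary, then $\operatorname{ch}\operatorname{Inv}X=q^{j(j+1)/t}\operatorname{ch}(\mathbb C^{2j+1}\otimes M)^{\mathfrak g}$.

*Proof.* Starting from a homogeneous eigenvector of $D$ and applying $e_0$ and $f_1$ repeatedly, we reach a nonzero singular vector, of some $h_0$-weight $2j$. So every eigenvalue has the form $j(j+1)/s+n$ with $j\in\mathbb Z$ and $n\in\mathbb Z_{\geq0}$. Since $j(j+1)\ge0$ and $s\notin\mathbb Q_{\le0}$, no eigenvalue is a negative integer. This gives (a).

By (a), $D$ acts on $X^\circ$ as a nonzero multiple of the Casimir of $\mathfrak g$. If $X$ is ordinary, $\mathfrak g$ therefore acts trivially on $X^\circ$, and so $X^\circ=\operatorname{Inv}X$. It also follows that $\mathrm{pr}$ kills $a_0X$. Conversely, $\ker\mathrm{pr}\subset DX\subset\sum_{a,\,n\ge0}a_{-n}X$. This proves (b).

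As a module over the negative modes, $\Delta(t,j)\otimes M$ is freely generated by $\mathbb C^{2j+1}\otimes M$. So (c) follows from (b). ∎

The algebra $F$ is generated by $\psi_+=\psi_e$, $\psi_-=\psi_f$ and $\psi_0=\psi_h$, with $(\psi_a,\psi_b)=(a,b)$. Put $J=\psi_+\psi_-$. The level 2 currents are
$$e^F=\psi_0\psi_+,\qquad h^F=2J,\qquad f^F=\psi_-\psi_0.$$
The triple tensor products of §1 thus have diagonal level $s-2$, where $s=t_1+t_2=-t_3\notin\mathbb Q_{\le0}$.

Kronecker's identity states that for $|q|<|z|<1$,
$$\sum_{n\in\mathbb Z}\frac{z^n}{1-aq^n}=\frac{(az;q)_\infty\,(q/az;q)_\infty\,(q;q)^2_\infty}{(z;q)_\infty\,(q/z;q)_\infty\,(a;q)_\infty\,(q/a;q)_\infty}.$$
Taking $a=-q^{1/2}$ and multiplying by $(1-z)P^3$ gives $\operatorname{ch}(V(t)\otimes F)=P^3\sum_nR_nz^n$. So spin $j$ occurs in $V(t)\otimes F$ with graded multiplicity $P^3(R_j-R_{j+1})$. Summing over $|m-n|\le j\le m+n$ and using Lemma 2(c), we obtain, for all the spins $m,n\geq 0$ that occur below,
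$$\operatorname{ch}\operatorname{Inv}\big(\Delta(t_1,m)\otimes\Delta(t_2,n)\otimes F\big)=\chi_{m,n}.\tag{7}$$
We also record that $\chi_{-m-1,n}=\chi_{m,-n-1}=-\chi_{m,n}$, and that
$$\chi_{m,0}=q^{m(m+1)/t_1+m-1/2}\big(1+O(q^{1/2})\big)\qquad(m\ge1).\tag{8}$$

## 4. The integrable part of the Wakimoto algebra

Let $S$ be the $\beta\gamma$ system, with $[\beta_\lambda\gamma]=1$ and weights $1,0$. Let $\pi(t)$ be generated by a boson $b$ with $(b,b)=2t\neq0$. The Wakimoto embedding $V(t)\subset\mathrm{Wak}(t)=S\otimes\pi(t)$ is
$$e=\beta,\qquad h=b-2\gamma\beta,\qquad f=-\gamma\gamma\beta+(t-2)\partial\gamma+b\gamma.$$
The grading of $\mathrm{Wak}(t)$ is its Sugawara grading [Fr].

We use the bosonization of [FMS]. The localization $S[\gamma^{-1}]$ is generated by $\Gamma_{\pm c}$ and Heisenberg fields $x,c$ with $(x,x)=(x,c)=1$ and $(c,c)=0$. In these terms
$$\gamma=\Gamma_c,\qquad\beta=x\Gamma_{-c},\qquad\gamma\beta=x-c,\qquad S=\ker\textstyle\int\Gamma_x .$$

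Put $\Pi(t)=S[\gamma^{-1}]\otimes\pi(t)$ and $y=b+tc-x$. Then $(y,y)=1$, $(y,c)=-1$, and
$$e=x\Gamma_{-c},\qquad f=y\Gamma_c,\qquad h=y-x-(t-2)c.\tag{9}$$
The isometry $x\leftrightarrow y$, $c\mapsto-c$ defines a graded automorphism $w$ of $\Pi(t)$. It exchanges $e$ and $f$ and negates $h$. Define the vertex subalgebra
$$U(t)=\mathrm{Wak}(t)\cap w\mathrm{Wak}(t)=\ker\textstyle\int\Gamma_x\cap\ker\int\Gamma_y\subset\Pi(t).\tag{10}$$

**Proposition 3.** $U(t)$ is the largest ordinary $\hat{\mathfrak g}$-submodule of $\Pi(t)$, and
$$\operatorname{ch}U(t)=\sum_{j\in p(t)\mathbb Z_{\ge0}}\operatorname{ch}\Delta(t,j).$$

*Proof.* We drop $t$ from the notation. The joint eigenspaces of $L_0$ and $h_0$ in $\Pi$ are finite-dimensional. In each degree the $h_0$-weights are bounded above on $\mathrm{Wak}$ and below on $w\mathrm{Wak}$. So $U$ is ordinary.

The operator $e_0=\partial/\partial\gamma$ is injective on $\Pi/\mathrm{Wak}$. Hence every ordinary submodule lies in $\mathrm{Wak}$, and by symmetry also in $w\mathrm{Wak}$.

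Suppose $t\notin\mathbb Q_{>0}$. A composition factor $L(t,j)$ of $U$ satisfies $j(j+1)/t\in\mathbb Z_{\geq0}$, so $j=0$. The degree zero part of $U$ is $\mathbb C[\gamma]\cap\mathbb C[\gamma^{-1}]=\mathbb C$. Hence $U=V(t)$.

Now suppose $t\in\mathbb Q_{>0}$, with numerator $p$. The module $\mathrm{Wak}$ has the character of the Verma module of highest weight $0$. By the facts in §3, it suffices to show that $L(t,j)$ occurs in $U$ for every $j\ge1$ with $j\equiv0$ or $-1\pmod p$.

*Step 1: singular vectors.* Let $\mathrm{Wak}_\lambda$ be the Wakimoto module on which $b_0=\lambda$, where $\lambda\in\{0,-2\}$. Suppose $\lambda+1+m=nt$ with integers $m,n\geq1$. We recall the screening construction of a singular vector of $h_0$-weight $\lambda+2m$ (cf. [BF]).

The screening current $\mathcal S=\beta\Gamma_{-b/t}$ commutes with $e$ and $h$, and $[f_1,\mathcal S(\zeta)]$ is a multiple of $\partial_\zeta(\zeta\,\Gamma_{-b/t}(\zeta))$ [Fr]. Up to a constant phase,
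$$\mathcal S(\zeta_1)\cdots\mathcal S(\zeta_m)|\lambda+2m\rangle=\Psi\cdot\prod_i\Big[\Big(\sum_{l\ge1}\beta_{(-l)}\zeta_i^{l-1}\Big)\exp\Big(-\sum_{l\geq1}\frac{b_{-l}\zeta_i^l}{tl}\Big)\Big]|\lambda\rangle,$$
where $\Psi=\prod_{i\ne i'}(1-\zeta_i/\zeta_{i'})^{1/t}\prod_i\zeta_i^{-n}$.

Integrate against $d\zeta_1\cdots d\zeta_m$ over the torus $|\zeta_i|=1$, taking the first product in $\Psi$ to be $\prod_{i<i'}|\zeta_i-\zeta_{i'}|^{2/t}$. By rotation invariance only one degree survives, so we obtain a vector $v\in\mathrm{Wak}_\lambda$. Its coefficient of $\beta_{(-n)}^m|\lambda\rangle$ is a nonzero multiple of the integral of that non-negative function. So $v\ne0$.

Clearly $e_0v=0$. The coefficients of $f_1v$ are sums of integrals of $\partial_{\zeta_i}(\Psi g)$ with $g$ a Laurent polynomial. These vanish, because $t>0$ makes $\Psi$ absolutely continuous on each circle. Thus $v$ is singular.

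Any singular vector of $\mathrm{Wak}_\lambda$ is killed by all $\beta_{(l)}$ with $l\ge0$. It therefore contains no $\gamma$ variables and has $h_0$-weight at least $\lambda$. If $\lambda+2m=2j\geq2$, then $f_0^{2j+1}v$ is singular of weight $-2j-2<\lambda$, so it vanishes. Hence $v$ generates an ordinary module with quotient $L(t,j)$.

*Step 2: $j\equiv-1$.* Apply Step 1 with $\lambda=0$, $m=j$ and $n=(j+1)/t$. The resulting ordinary module lies in $U$.

*Step 3: $j\equiv0$.* Step 1 with $\lambda=-2$, $m=j+1$ and $n=j/t$ gives an ordinary submodule $M\subset\mathrm{Wak}_{-2}$ with quotient $L(t,j)$.

The Sugawara weight of $\Gamma_a$ is $\frac12(a,a-\eta)$, where $\eta=-c-b/t$. So the contragredient of the Fock module of momentum $a$ has momentum $\eta-a$. The bigraded contragredient of $\Pi$ is therefore the $\Pi$-module with momenta $-b/t+\mathbb Zc$, which is $\mathrm{Wak}_{-2}[\gamma^{-1}]$. Dualizing the inclusion of $M$ gives a surjection of $\hat{\mathfrak g}$-modules $\Pi\to M^*$.

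In each degree, $e_0$ is surjective on $\mathrm{Wak}$ and nilpotent on $M^*$. So this surjection kills $\mathrm{Wak}$. Using $f_0$ instead, it also kills $w\mathrm{Wak}$. Hence $L(t,j)$ occurs in $\mathcal H=\Pi/(\mathrm{Wak}+w\mathrm{Wak})$.

The characters of $\mathrm{Wak}$, $w\mathrm{Wak}$ and $\Pi$ are $\operatorname{ch}V(t)$ times $\sum_{n\le0}z^n$, $\sum_{n\ge0}z^n$ and $\sum_{n\in\mathbb Z}z^n$, respectively. The exact sequence
$$0\to U\to\mathrm{Wak}\oplus w\mathrm{Wak}\to\Pi\to\mathcal H\to0$$
gives $\operatorname{ch}U=\operatorname{ch}V(t)+\operatorname{ch}\mathcal H$. So $\mathcal H$ is ordinary, and $L(t,j)$ occurs in $U$. ∎

## 5. Proof of Theorems A and C

### 5.1 Eliminating one $\beta\gamma$ system

For $X\in\mathcal O_s$, let $X^\flat$ be the space of vectors killed by $e_0$, $h_0$ and all positive modes. Then $X^\flat\subset X^\circ$ by (6). If $X$ is ordinary, then $X^\flat=\operatorname{Inv}X$.

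Let $M$ be a graded vertex subalgebra of $\mathrm{Wak}(t_2)\otimes F$ containing its diagonal currents $e^M,h^M,f^M$. Put
$$X=\mathrm{Wak}(t_1)\otimes M=S\otimes\pi(t_1)\otimes M\in\mathcal O_s.$$
Subscripts $1,2$ on $\beta,\gamma,b$ indicate the tensor factor, and $e,h,f$ now denote the diagonal currents of $X$.

The derivation $(\gamma_1e^M)_{(0)}$ preserves degree and raises the $h^M_0$-weight, so it is locally nilpotent. Its exponential $\tau$ is an automorphism of $X$. The derivation kills $\gamma_1$, $e^M$ and $h$, and sends $\beta_1$ to $-e^M$. Hence
$$\tau(\gamma_1)=\gamma_1,\qquad\tau(h)=h,\qquad\tau(e)=\beta_1.$$

View $S$ as a polynomial ring in the creation modes, and let $\epsilon:S\to\mathbb C$ take the constant term. Define
$$r=(\epsilon\otimes1)\tau:X\to\pi(t_1)\otimes M,\qquad H=b_1+h^M.$$
For $n\ge1$ and $v\in\pi(t_1)\otimes M$ we have
$$r(e_{-n}X)=0,\quad r(\gamma_{1\,(-n)}X)=0,\quad r(1\otimes v)=v,\quad r(\beta_1\otimes v)=-e^M_{-1}v.\tag{11}$$

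**Lemma 4.** On $\operatorname{Com}(e,X)$, the map $r$ is a vertex algebra homomorphism whose kernel lies in $\sum_{n\geq1}e_{-n}X$. It restricts to a linear bijection
$$X^\flat\to\operatorname{Com}(H,\pi(t_1)\otimes M).$$

*Proof.* The automorphism $\tau$ maps $\operatorname{Com}(e,X)$ onto
$$\operatorname{Com}(\beta_1,X)=\mathbb C[\beta_1,\partial\beta_1,\dots]\otimes\pi(t_1)\otimes M.$$
On this algebra, $\epsilon\otimes1$ is the quotient by the ideal generated by $\beta_1$. It intertwines $h_n$ with $H_n$ for $n\ge0$. This proves the first assertion and shows that $r(X^\flat)$ commutes with $H$. Injectivity on $X^\flat$ follows from Lemma 2(a).

For surjectivity, let $Z\subset X$ be the space killed by all $e_n,h_n$ with $n\geq0$. It is $D$-stable. By (6), $D=\frac1s\sum_{n>0}e_{-n}f_n$ on $Z$, so $r(DZ)=0$.

If $v$ commutes with $H$, then $v'=\tau^{-1}(1\otimes v)$ lies in $Z$, and $r(v')=v$. We have $v'-\mathrm{pr}\,v'\in DZ$, and $\mathrm{pr}\,v'\in Z\cap X^\circ=X^\flat$ by Lemma 2(a). So $v=r(\mathrm{pr}\,v')$ lies in $r(X^\flat)$. ∎

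### 5.2 Identifying the target with $B$

Let $Y=\pi(t_1)\otimes\Pi(t_2)\otimes F$, with $x,y,c$ referring to $\Pi(t_2)$. Put
$$\varphi_\pm=\gamma_2^{\pm1}\psi_\pm,\qquad\varphi_0=\psi_0,\qquad J'=\varphi_+\varphi_-=J+c.$$
Define
$$\xi_3=x-J',\qquad\xi_1=y+J'=b_2+t_2c-\xi_3,\qquad\xi_2=b_1+t_1c-\xi_3,$$
$$\theta_1=\varphi_++\tfrac12\varphi_0,\qquad\theta_2=-\tfrac12\varphi_0,\qquad\theta_3=\tfrac12\varphi_0-\varphi_-.$$

The $\varphi$'s have the same brackets as the $\psi$'s, and they commute with $b_1,b_2,c,\xi_3$. We have $(\xi_3,\xi_3)=(\xi_3,b_i)=0$ and $(\xi_3,c)=1$. It follows that the $\xi_i,\theta_i$ satisfy (2). Moreover, $H=b_1+b_2-2\xi_3$ is orthogonal to every $\xi_i$, with $(H,H)=2s\neq0$ and $(H,c)=-2$.

Under the boson–fermion correspondence, $\psi_\pm=\Gamma_{\pm J}$ and $\varphi_\pm=\Gamma_{\pm J'}$. Since $\mathbb Zc+\mathbb ZJ=\mathbb Zc+\mathbb ZJ'$, the algebra $Y$ is the tensor product of the fermion algebra of the $\varphi$'s with the sum of the Fock modules of momenta $nc$, $n\in\mathbb Z$, over $H,\xi_1,\xi_2,\xi_3$. On the $n$-th summand $H_0=-2n$. Therefore
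$$\operatorname{Com}(H,Y)=B.$$

### 5.3 The isomorphism for $W$

Let $C=\operatorname{Inv}(V(t_1)\otimes V(t_2)\otimes F)$. By Lemma 4 and §5.2, $r$ embeds $C$ in $B$ as a graded vertex subalgebra. Following [No], put
$$O_i=e^{(i)}\psi_-+f^{(i)}\psi_++\tfrac12h^{(i)}\psi_0-\tfrac12(t_i-2)J\psi_0\qquad(i=1,2),$$
where the superscript refers to $V(t_i)$. These vectors are $\mathfrak g$-invariant. For $a\in\mathfrak g$, the mode $a_1$ sends the sum of the first three terms to $(t_i-2)\psi_a$, and it sends $J\psi_0$ to $2\psi_a$. Higher modes act by zero for degree reasons. So $O_i\in C$.

From (11) and $e^F_{-1}\psi_-=J\psi_0+\partial\psi_0$ we obtain
$$r(O_1)=-e^{(2)}\psi_--\partial\psi_0+\tfrac12(b_1-t_1J)\psi_0,\qquad r(O_2)=O_2.$$
Using (9) and $J'_{(-1)}\varphi_\pm=\pm\partial\varphi_\pm$, we find
$$e^{(2)}\psi_-=\xi_3\varphi_--\partial\varphi_-,\qquad f^{(2)}\psi_+=\xi_1\varphi_+-\partial\varphi_+,$$
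$$b_1-t_1J=\xi_2+\xi_3-t_1J',\qquad h^{(2)}-(t_2-2)J=\xi_1-\xi_3-t_2J',\qquad J'\varphi_0=-2\Theta.$$
Substitution gives
$$r(O_1)=E_3-E_2+t_1\Theta=G_1,\qquad r(O_2)=E_1-E_3+t_2\Theta=G_2.$$
By Lemma 1, $r(C)\supset W$. By (7) and Lemma 1, both have character $\chi_{0,0}$. Hence $r(C)=W$.

### 5.4 The isomorphism for $K$

We have $\theta_1+\theta_2=\varphi_+$ and $\theta_2+\theta_3=-\varphi_-$. So $Q_3$ and $Q_1$ are the restrictions to $B$ of $\int\Gamma_x$ and $\int\Gamma_y$, up to cocycle signs that do not affect kernels. By (10) and Lemma 4,
$$\ker Q_1\cap\ker Q_3=\operatorname{Com}\big(H,\pi(t_1)\otimes U(t_2)\otimes F\big)=r\big((\mathrm{Wak}(t_1)\otimes U(t_2)\otimes F)^\flat\big).\tag{12}$$

To treat $Q_2$, take $X=\mathrm{Wak}(t_1)\otimes\mathrm{Wak}(t_2)\otimes F$ and eliminate the second $\beta\gamma$ system instead of the first. Mark the resulting objects with tildes; they correspond to the triple $(t_2,t_1,t_3)$. Consider the homomorphism
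$$T:\pi(t_1)\otimes\mathrm{Wak}(t_2)\otimes F\to\mathrm{Wak}(t_1)\otimes\pi(t_2)\otimes F,\qquad T(v)=\tilde r\,\tau^{-1}(1\otimes v).$$
For $v\in\operatorname{Com}(e,X)$, the difference $v-\tau^{-1}(1\otimes r(v))$ lies in $\sum_{n\geq1}e_{-n}X$, which $\tilde r$ kills. So $\tilde r=Tr$ on $\operatorname{Com}(e,X)$.

Since $\tau^{-1}(\gamma_2)=\gamma_2-\gamma_1$ and $\tau^{-1}$ acts on the $\psi$'s as $\exp(-\gamma_1\operatorname{ad}e)$, we get
$$T\gamma_2=-\gamma_1,\qquad Tb_i=b_i,\qquad T\psi_+=\psi_+,$$
$$T\psi_0=\psi_0+2\gamma_1\psi_+,\qquad T\psi_-=\psi_--\gamma_1\psi_0-\gamma_1^2\psi_+.$$
Also $\tau^{-1}(1\otimes H)=h+2e_{-1}\gamma_1$, so $TH=\tilde H$.

Because $T\gamma_2=-\gamma_1$, the map $T$ extends to the localizations $Y\to\tilde Y$, with $Tc=\tilde c$. The formulas of §5.2 then give
$$T(\xi_1,\xi_2,\xi_3)=(\tilde\xi_2,\tilde\xi_1,\tilde\xi_3),\qquad T(\theta_1,\theta_2,\theta_3)=-(\tilde\theta_2,\tilde\theta_1,\tilde\theta_3).$$
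So $T:B\to\tilde B$ is an isomorphism carrying $\ker Q_2\cap\ker Q_3$ onto $\ker\tilde Q_1\cap\ker\tilde Q_3$. Applying (12) to $\tilde r=Tr$ yields
$$\ker Q_2\cap\ker Q_3=r\big((U(t_1)\otimes\mathrm{Wak}(t_2)\otimes F)^\flat\big).\tag{13}$$

Since $r$ is injective on $X^\flat$, intersecting (12) and (13) gives
$$K=r\big((U(t_1)\otimes U(t_2)\otimes F)^\flat\big)=r\big(\operatorname{Inv}(U(t_1)\otimes U(t_2)\otimes F)\big).$$
On this algebra $r$ is a homomorphism by Lemma 4. This completes the proof of Theorem A, and shows that $W\subset K$.

The character of $K$ in Theorem C follows from Proposition 3, the exactness of $\operatorname{Inv}$, and (7). Every summand has non-negative coefficients. By (8) and its analogue in the second index, the sum equals $\chi_{0,0}$ exactly when $p_1=p_2=0$. This proves Theorem C. ∎

## 6. Ideals

### Proof of Theorem B

Put $A=V(t_1)\otimes V(t_2)\otimes F$, so that $W\cong C=\operatorname{Inv}A$. Since $F$ is simple, the ideals of $A$ correspond to those of $V(t_1)\otimes V(t_2)$. We show that $\mathcal I\mapsto\operatorname{Inv}\mathcal I$ is a bijection from ideals of $A$ to ideals of $C$. By exactness it preserves sums and intersections.

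*Surjectivity.* Let $v\in C$, $u\in A$, $a\in\mathfrak g$ and $m\ge0$. Since $a_iv=0$ for $i\ge0$, the Borcherds identity gives
$$(a_{-m}u)_{(n)}v=\sum_{i\ge0}(-1)^i\binom{-m}i\,a_{-m-i}\,u_{(n+i)}v.$$
This lies in $\ker\mathrm{pr}$. By Lemma 2(b), it follows that
$$\mathrm{pr}(u_{(n)}v)=(\mathrm{pr}\,u)_{(n)}v\qquad(u\in A,\ v\in C).$$
Let $\mathfrak a$ be an ideal of $C$. The ideal $\mathcal I$ that it generates in $A$ is spanned by the $u_{(n)}v$ with $u\in A$ and $v\in\mathfrak a$. Hence $\operatorname{Inv}\mathcal I=\mathrm{pr}\,\mathcal I=\mathfrak a$.

*Injectivity.* By exactness, it suffices to show that $\operatorname{Inv}$ is nonzero on every composition factor $M_1\otimes M_2\otimes F$ of $A$. Here $M_i$ is $L(t_i)$ or, when $t_i$ is admissible, $I(t_i)$.

For $L(t_1)\otimes L(t_2)\otimes F$, the vacuum is invariant.

For $I(t_1)\otimes L(t_2)\otimes F$, it suffices to show $\operatorname{Inv}(I(t_1)\otimes F)\ne0$. Lemma 2 applies with $s=t_1+2$. Spin $j$ first occurs in $F$ in weight $j^2/2$. So $\operatorname{Inv}(\Delta(t_1,j)\otimes F)$ begins in weight $j(j+1)/t_1+j^2/2$, which is strictly increasing in $j$. By (5),
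$$\operatorname{ch}I(t_1)=\sum_{r\ge1}(-1)^{r-1}\operatorname{ch}\Delta(t_1,j_r),$$
and the leading contribution of $j_1$ cannot cancel. The factor $L(t_1)\otimes I(t_2)\otimes F$ is symmetric.

For $I(t_1)\otimes I(t_2)\otimes F$, the previous case provides nonzero vectors
$$u\in\operatorname{Inv}(I(t_1)\otimes V(t_2)\otimes F),\qquad v\in\operatorname{Inv}(V(t_1)\otimes I(t_2)\otimes F).$$
Since $C$ embeds in the simple vertex superalgebra $B$, some product $u_{(n)}v$ is nonzero [DL, Proposition 11.9]. It lies in $\operatorname{Inv}(I(t_1)\otimes I(t_2)\otimes F)$.

This proves the lattice isomorphism. When both $t_1$ and $t_2$ are admissible, the nonzero proper ideals of $V(t_1)\otimes V(t_2)$ are $I\otimes I$, $I\otimes V$, $V\otimes I$ and $I\otimes V+V\otimes I$. The other counts are immediate.

By exactness, the simple quotient of $C$ is $\operatorname{Inv}(L(t_1)\otimes L(t_2)\otimes F)$. Its character follows from (5) and (7). The antisymmetry of $\chi_{m,n}$ turns each negative term of spin $pl-1$ into a positive term of index $-pl$. ∎

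### Proof of Corollary D

More generally, let $t_1=3$ and $t_2,t_3\notin\mathbb Q_{>0}$. By Theorem B, $W$ has exactly one nonzero proper ideal, which is therefore generated by any of its nonzero vectors. By (8), its character is
$$\chi_{2,0}-\chi_{3,0}+\chi_{5,0}-\cdots=q^{7/2}+\cdots.$$
At the $G_2$ point this ideal must be $(N)$, so $\mathrm{SV}$ is simple.

The simple quotient is $\operatorname{Inv}(L(3)\otimes V(t_2)\otimes F)$. By Lemma 2(c), it has the character of $(L(3)\otimes F)^{\mathfrak g}$. Since $L(3)$ is the level one lattice algebra,
$$\operatorname{ch}(L(3)\otimes F)=\prod_{n\geq1}\frac{1+q^{n-1/2}}{(1-q^n)^2}\sum_{a,a'\in\mathbb Z}z^{a+a'}q^{a^2+a'^2/2}.$$
The coefficient of $z^0$ minus that of $z^{-1}$ is the stated formula.

Finally, Theorem C and (8) give $\operatorname{ch}(K/W)=\chi_{3,0}+\chi_{6,0}+\cdots=q^{13/2}+\cdots$. ∎

**Two consequences.** Every homomorphism from $\mathrm{SV}$ to a nonzero vertex superalgebra is injective. In particular, its realizations by seven free superfields [SV] and in the chiral de Rham complex of a $G_2$ manifold [RD] satisfy no further relations.

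The deformed algebras of [FG], of central charge $\frac{21}2-\frac6\kappa$, correspond to $t_1=3$ and $t_2t_3=9\kappa/(4\kappa-3)$. For real $\kappa>\frac34$ the numbers $t_2,t_3$ are not real, so the proof above applies. For all these $\kappa$, the null vector of weight $\frac72$ generates all null vectors in every weight, and the simple algebra has the same character as $\mathrm{SV}$.
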